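\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}

\begin{document}

\title{Growth functions of codimensions of identities\\ of nonassociative algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which functions occur as the codimension growth of an algebra. It is
shown that the function $\gamma_A(n)=1+c_1(A)+\dots+c_n(A)$ of every non-nilpotent
algebra over a field of characteristic different from $2$ satisfies one universal
inequality, which takes the place of submultiplicativity. Conversely, every
nondecreasing function that satisfies this inequality and grows at least as fast as
$n^{15}$ is equivalent to $\gamma_A$ for a metabelian algebra $A$ built from infinite
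words. On the logarithmic scale the description covers all non-nilpotent algebras.
\end{abstract}

\section{Introduction}

\subsection{}
Let $A$ be an algebra over a field $F$, not necessarily associative. Its $n$-th
codimension $c_n(A)$ is the dimension of the space of multilinear operations in $n$
variables that can be composed from the multiplication of $A$. In the classical
classes of algebras this sequence has little freedom. For an associative PI-algebra
of characteristic zero it is exponentially bounded \cite{Re}, and
$\lim\sqrt[n]{c_n(A)}$ exists and is an integer \cite{GZ99}. The same holds for
finite-dimensional Lie algebras \cite{Z02}. For an arbitrary algebra the evident
bound is $c_n(A)\le 4^n n!$, and one faces the inverse problem: \emph{which rates of
growth below this bound actually occur?}

\subsection{}
This problem has been studied mainly through examples; see the survey \cite{ZM19}.
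Giambruno, Mishchenko and Zaicev obtained intermediate growth \cite{GMZ06} and
exponential growth with any real base greater than $1$ \cite{GMZ08}. Zaicev and
Repov\v s realized every real base $\ge2$ by an algebra with unity \cite{ZR15}.
Fractional polynomial growth was found in \cite{ZM08}, and growth of type
$(n!)^\alpha$, $0<\alpha<1$, in \cite{GZ18}. Codimensions can also oscillate, both
between two polynomials \cite{GZ16} and between subexponential and exponential
values \cite{Z14}. An algebra whose codimension growth is governed by the subword
complexity of a given binary word was constructed in \cite{ZR20}. The general
restrictions known to us concern very slow growth. For example, a finitely generated
symmetric operad cannot have Gelfand--Kirillov dimension strictly between $1$ and $2$
\cite{LQ}.

For the ordinary growth of finitely generated associative algebras the inverse
problem was solved by Bell and Zelmanov \cite{BZ}, and for the complexity of
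infinite words by Greenfeld, Moreira and Zelmanov \cite{GrMZ}. Both answers rest on
submultiplicativity: a long word is determined by the short words into which it is
cut. This argument fails for codimensions, since one must also distribute the
variables among the pieces. The examples of \cite{Z14} show that
submultiplicativity itself fails. We know of no earlier description of codimension
growth functions, even a conjectural one.

\subsection{}
The aim of this paper is to give such a description. For a nondecreasing function
$g>1$ put $h(n)=\frac1n\ln g(n)$. Define $\theta(N)\in(0,1]$ by
\[
\theta(N)\ln\frac{e}{\theta(N)}=\min\{1,h(1),\dots,h(N)\}.
\]
We call $g$ \emph{admissible} if there is a constant $C$ such that
\begin{equation}\label{adm}
h(N)\le C\Bigl(h(n)+\theta(N)\ln\frac Nn\Bigr)\qquad\text{for all } n\le N.
\end{equation}
We prove that $\gamma_A(n)=1+c_1(A)+\dots+c_n(A)$ is admissible for every
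non-nilpotent algebra $A$, with an absolute constant $C$ (Theorem~\ref{t1}).
Conversely, every admissible function growing at least as $n^{15}$ is equivalent to
some $\gamma_A$ (Theorems~\ref{t2} and~\ref{t3}). Equivalence has its usual meaning
in growth theory, so all exponential functions form one class. For functions that
fall below $n^{15}$ we obtain the description only for $\ln\gamma_A$, up to constant
factors (Corollary~\ref{c2}). Theorem~\ref{t1} also gives new restrictions. For
instance, $\gamma_A$ cannot oscillate between subexponential values and
$(n!)^\alpha$, $\alpha>0$ (Corollary~\ref{c1}).

Our starting point is the idea of \cite{ZR15}, which goes back to \cite{GMZ08}. An
infinite word is written into the multiplication table. The codimensions are then
governed by the entropy of the letter frequencies, while the number of different
subwords contributes only a polynomial factor. In Section~\ref{s4} we use this
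construction with a separate word for each scale. Truncating algebras at rapidly
growing degrees is a device from \cite{Z14}, and recording a word by left and right
multiplications is taken from \cite{MV}. In Section~\ref{s3} we run the idea
backwards. We show that in \emph{every} algebra of small growth the variables of a
monomial can be put in order, apart from a set of exceptions whose frequency is
bounded by the same entropy. Ordering variables by removing inversions goes back to
Latyshev's proof of Regev's theorem \cite{La}.

Background on identities and on growth can be found in \cite{GZbook} and \cite{KL}.

\section{Basic notions and constructions}\label{s2}

\subsection{}
Throughout, $\operatorname{char}F\ne2$. Let $P_n$ be the space of multilinear
polynomials in $x_1,\dots,x_n$ in the absolutely free algebra, and let $Id(A)$ be
the ideal of identities of $A$. Put
\[
P_n(A)=\frac{P_n}{P_n\cap Id(A)},\qquad c_n(A)=\dim P_n(A),\qquad
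\gamma_A(n)=1+\sum_{i=1}^n c_i(A).
\]
If $c_n(A)=0$ for some $n$, then $A$ is nilpotent. So for a non-nilpotent algebra
\begin{equation}\label{triv}
\gamma_A(n)\ge n+1,\qquad \gamma_A(1)=2,\qquad \gamma_A(2)\le4.
\end{equation}

Nondecreasing positive functions $f,g$ on $\{1,2,\dots\}$ are \emph{equivalent},
$f\approx g$, if $f(n)\le Dg(Dn)$ and $g(n)\le Df(Dn)$ for some integer $D$ and all
$n$. We write $f\asymp g$ if both $f/g$ and $g/f$ are bounded.

\subsection{}
The group $S_j$ acts on $P_j(A)$ by permuting the variables. A small codimension
forces identities of the following form.

\begin{lemma}\label{ident}
Let $\ell=\lfloor j/2\rfloor\ge2k$ and $c_j(A)<\binom{\ell}{k}$. Then for any
disjoint transpositions $t_1,\dots,t_{2k}\in S_j$ the element
\[
(1-t_1)\cdots(1-t_k)(1+t_{k+1})\cdots(1+t_{2k})
\]
annihilates $P_j(A)$.
\end{lemma}

\begin{proof}
Extend the given transpositions to disjoint transpositions $t_1,\dots,t_\ell$. The
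space $P_j(A)$ is the direct sum of their common eigenspaces. Consider a nonzero
eigenspace on which exactly $i$ of them act as $-1$. Conjugation in $S_j$ permutes
$t_1,\dots,t_\ell$ arbitrarily, so there are at least $\binom\ell i$ nonzero
eigenspaces. Hence $i<k$ or $i>\ell-k$. In the first case one of $t_1,\dots,t_k$
acts on our eigenspace as $1$. In the second case one of $t_{k+1},\dots,t_{2k}$
acts as $-1$.
\end{proof}

\subsection{}
The exponents in \cite{GMZ08,ZR15} are expressed through the entropy function
$\Phi$, which for two letters equals $\theta^{-\theta}(1-\theta)^{\theta-1}$. We
use the simpler function
\[
H(\theta)=\theta\ln\frac e\theta,\qquad 0<\theta\le1,
\]
which lies between $\ln\Phi$ and $2\ln\Phi$ for $\theta\le\frac12$. It increases
from $0$ to $1$, and
\begin{equation}\label{binom}
\sum_{i\le\theta N}\binom Ni\le e^{NH(\theta)},\qquad
H(\lambda\theta)\le\lambda H(\theta)\quad(1\le\lambda\le1/\theta).
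\end{equation}
Let $\psi(t)=H^{-1}(t)$ for $0<t\le1$ and $\psi(t)=1$ for $t\ge1$. In this
notation, the function $\theta(N)$ in \eqref{adm} equals
$\psi(\min_{m\le N}h(m))$.

\begin{lemma}\label{psi}
For $t>0$, $\lambda\ge1$ and any positive integer $m$:
\begin{itemize}
\item[(1)] $\psi(t)\le H(\psi(t))\le t$;
\item[(2)] $\psi(\lambda t)\le4\lambda^2\psi(t)$;
\item[(3)] if $t\ge\frac1m\ln(m+1)$, then $\psi(t)\ge\frac1{16m}$.
\end{itemize}
\end{lemma}

\begin{proof}
Statement (1) is immediate. For (2) put $\theta=\psi(t)$ and $\kappa=4\lambda^2$.
We may assume that $\kappa\theta<1$, so that $t=H(\theta)$. Since
$\ln\frac e\theta\le(1+\ln\kappa)\ln\frac e{\kappa\theta}$ and
$1+\ln\kappa\le2\sqrt\kappa$, we get
$H(\kappa\theta)\ge\frac12\sqrt\kappa\,H(\theta)=\lambda t$, as required. In (3) we
have $H(1/m)=(1+\ln m)/m\le2t$, whence $1/m\le\psi(2t)\le16\psi(t)$.
\end{proof}

\begin{lemma}\label{inv}
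Let $f,g>1$ be nondecreasing functions, and let $g$ be admissible. If $f\approx g$,
then $\ln f\asymp\ln g$. If $\ln f\asymp\ln g$, then $f$ is admissible.
\end{lemma}

\begin{proof}
The second statement follows from Lemma~\ref{psi}(2). For the first, take $N=2n$ in
\eqref{adm}. As $\theta(2n)\le h(n)$, we get $\ln g(2n)\le4C\ln g(n)$. Therefore
$f(n)\le Dg(Dn)$ implies $\ln f=O(\ln g)$. Likewise, for $n\ge D$ we have
$\ln g(n)=O(\ln g(\lfloor n/D\rfloor))$ and $g(\lfloor n/D\rfloor)\le Df(n)$, so
$\ln g=O(\ln f)$.
\end{proof}

\subsection{}
We regard a multilinear monomial of degree $N$ as a plane binary tree whose leaves
are labelled by $x_1,\dots,x_N$. Its $N-1$ internal vertices are called
\emph{nodes}. The root is at the top, and the depth of a vertex is its distance from
the root.

A \emph{fragment} is a nonempty connected set of nodes, and its \emph{size} is the
number of these nodes. The \emph{inputs} of a fragment $Q$ are the children of its
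nodes that do not belong to $Q$. A fragment of size $j-1$ has $j$ inputs, and each
input carries a submonomial. Thus any multilinear identity of degree $j$ can be
applied at $Q$, with these submonomials in place of the variables.

If the nodes are partitioned into fragments, then contracting every fragment to a
point gives a plane rooted tree. We call it the \emph{skeleton} of the partition.

\begin{lemma}\label{cut}
If a tree has at least $p\ge1$ nodes, then its nodes can be partitioned into
fragments of sizes between $p$ and $3p-2$.
\end{lemma}

\begin{proof}
Take a deepest node whose subtree contains at least $p$ nodes. This subtree has at
most $2p-1$ nodes. Cut it off, and repeat as long as at least $p$ nodes remain. Join
the remaining nodes, if any, to the fragment cut off last.
\end{proof}

\begin{lemma}[Sekanina \cite{Se}]\label{sek}
The vertices of any finite tree can be listed so that consecutive vertices are at
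distance at most $3$.
\end{lemma}

\begin{proof}
Choose a root. By induction we find such a list that starts at the root and ends at
distance at most $1$ from it. Write down the root, and then, in reversed order, the
list for the subtree of each child in turn.
\end{proof}

\section{Restrictions on the growth of codimensions}\label{s3}

In this section $A$ is a non-nilpotent algebra, $\gamma=\gamma_A$ and
$h(n)=\frac1n\ln\gamma(n)$. Until Theorem~\ref{t1} we fix integers
\[
2\le m\le n<N\quad\text{with}\quad h(m)\le h(n),
\]
and put $\theta=\psi(h(m))$. By \eqref{triv} and Lemma~\ref{psi}(3) we have
$\theta m\ge\frac1{16}$. We estimate $c_N(A)$ by using the identities of degree at
most $m$ to order the variables, and those of degree at most $n$ to count the
pieces of a monomial.

\subsection{}
For each tree with $N$ leaves fix a partition $U_1,U_2,\dots$ of its nodes given by
Lemma~\ref{cut} with the parameter $\lfloor(n+1)/3\rfloor\ge n/4$. Number the
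fragments in the depth-first order of the skeleton. Each $U_j$ has at most $n$
inputs, and there are at most $K=\lfloor4N/n\rfloor$ fragments.

We say that a leaf has \emph{colour} $j$ if it is an input of $U_j$. The
\emph{colouring} of a monomial is the sequence $\chi(1),\dots,\chi(N)$, where
$\chi(i)\in\{1,\dots,K\}$ is the colour of the leaf labelled by $x_i$.

\begin{lemma}\label{count}
If $P_N(A)$ is spanned by monomials whose colourings belong to a set $\cX$, then
$c_N(A)\le|\cX|\,\gamma(n)^{3K}$.
\end{lemma}

\begin{proof}
There are at most $4^K\le\gamma(n)^{2K}$ plane rooted trees with at most $K$
vertices. Fix the skeleton and the colouring. Then $U_j$ is a multilinear monomial
in a known set of at most $n$ variables. This set consists of the variables of
colour $j$ and one auxiliary variable for each child of $U_j$ in the skeleton. The
whole monomial is obtained from these monomials by fixed substitutions. This
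operation is linear in each $U_j$, and it gives an identity of $A$ whenever some
$U_j$ is replaced by an identity. So the monomials with the given skeleton and
colouring span a subspace of $P_N(A)$ of dimension at most $\gamma(n)^K$.
\end{proof}

\subsection{}
There are $K^N$ colourings in all. We show that far fewer suffice when $\theta$ is
small. In this subsection we assume that $\theta\le10^{-7}$, and we put
\[
p=\lfloor m/13\rfloor,\qquad k=2\lceil\theta m\rceil.
\]
Since $\theta m\ge\frac1{16}$, we have $m\ge13$ and
\begin{equation}\label{par}
2\theta m\le k\le34\,\theta m,\qquad p\ge\frac m{26}\ge12k.
\end{equation}

\begin{lemma}\label{swap}
Let $Q$ be a fragment of a monomial $f$, of size between $p$ and $12p$. Choose $2k$
disjoint pairs of inputs of $Q$. Then, modulo $Id(A)$, the monomial $f$ is a linear
combination of monomials obtained from $f$ by interchanging the two submonomials in
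each pair of a nonempty subset of these pairs.
\end{lemma}

\begin{proof}
The number $j$ of inputs of $Q$ satisfies $p+1\le j\le m$. Hence
$\ell=\lfloor j/2\rfloor\ge m/52\ge2k$, and
$\ell/k\ge1/(1768\,\theta)>(e/\theta)^{1/2}$. It follows that
\[
\binom\ell k\ge\Bigl(\frac\ell k\Bigr)^k>\Bigl(\frac e\theta\Bigr)^{\theta m}
=e^{mH(\theta)}=\gamma(m)\ge c_j(A).
\]
Now apply Lemma~\ref{ident} at $Q$ and expand the product.
\end{proof}

We first improve the arrangement of brackets. Call a tree \emph{thin} if every
fragment of size $p$ has fewer than $4k$ inputs that are not leaves.

\begin{lemma}\label{thin}
The space $P_N(A)$ is spanned by monomials with thin trees.
\end{lemma}

\begin{proof}
Let the tree of a monomial $f$ not be thin. We show that $f$ is a linear combination
of monomials with a larger sum of the depths of the leaves. This suffices, since
that sum is bounded.

Among the fragments of size $p$ with at least $4k$ non-leaf inputs choose one, $Q$,
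whose top node is as deep as possible. List its non-leaf inputs in order of
nondecreasing depth. Let $v_1,\dots,v_{2k}$ be the first $2k$ of them, and let
$w_1,\dots,w_{2k}$ be the last $2k$. We enlarge $Q$ by at most $2p$ nodes from the
subtrees at the $w_i$, so that it acquires at least $2k$ leaf inputs in these
subtrees.

Suppose that the subtree at some $w_i$ has at least $p$ nodes. Then we add a fragment
of size $p$ with top node $w_i$. By the choice of $Q$ this fragment has more than
$p-4k\ge2k$ leaf inputs. If there is no such subtree, we add the whole subtrees at
$w_1,w_2,\dots$ one at a time, until at least $2k$ leaves have been acquired. This
adds fewer than $2k+p\le2p$ nodes.

Pair $v_1,\dots,v_{2k}$ with $2k$ of the acquired leaves. Each $v_i$ carries a
submonomial of some degree $d_i\ge2$, and its partner lies deeper by some
$e_i\ge1$. Interchanging the pairs with indices in a set $I$ increases the sum of
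the depths of the leaves by $\sum_{i\in I}(d_i-1)e_i$. It remains to apply
Lemma~\ref{swap} to the enlarged fragment.
\end{proof}

Next we order the variables. A \emph{change} in a sequence is a place where two
adjacent terms differ.

\begin{lemma}\label{order}
The space $P_N(A)$ is spanned by monomials whose colourings have at most
$10^4\theta N$ changes.
\end{lemma}

\begin{proof}
By Lemma~\ref{thin} it suffices to treat the monomials with a fixed thin tree.
Partition its nodes into fragments $Q_1,\dots,Q_r$ of sizes between $p$ and $3p$.
Then $2\le r\le26N/m$. By Lemma~\ref{sek} we can number them so that $Q_i$ and
$Q_{i+1}$ are at distance at most $3$ in the skeleton. Thus $Q_i\cup Q_{i+1}$ lies
in a fragment of size at most $12p$. Let $B_i$ be the set of leaf inputs of $Q_i$.
Since the tree is thin, $|B_i|\ge p-4k\ge8k$.

Number the leaves from $1$ to $N$, taking first $B_1$, then $B_2$, and so on. Inside
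each $B_i$ give consecutive numbers to the leaves of the same colour. A nonempty
intersection $Q_i\cap U_j$ contains the top node of $Q_i$ or that of $U_j$. So there
are at most $r+K$ such intersections, and the colours of the leaves, read in this
order, have at most $r+K$ changes.

Let $x_{\pi(t)}$ be the label of the leaf $t$. An \emph{inversion} is a pair of
leaves $t<t'$ with $\pi(t)>\pi(t')$. Interchanging the labels in any nonempty family
of disjoint inversions increases $\sum_t t\,\pi(t)$ and does not alter the tree. By
Lemma~\ref{swap} we may therefore restrict ourselves to monomials in which no set
$B_i\cup B_{i+1}$ contains $2k$ disjoint inversions.

For such a monomial choose a maximal family of disjoint inversions in each
$B_i\cup B_{i+1}$, and call the leaves in these families \emph{exceptional}. There
are fewer than $4kr$ exceptional leaves, and fewer than $8k$ of them lie in any one
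$B_i$. So every $B_i$ contains a non-exceptional leaf. By maximality, $\pi$
increases on the non-exceptional leaves of each $B_i\cup B_{i+1}$. Hence it
increases on the set of all non-exceptional leaves.

Consequently, after the terms corresponding to exceptional leaves are deleted, the
colouring has at most $r+K$ changes. Restoring one term adds at most two changes. By
\eqref{par} and $K\le4N/m$, the total number of changes is at most
\[
r+K+8kr\le(30+208k)\frac Nm\le238\cdot34\,\theta N<10^4\theta N.\qedhere
\]
\end{proof}

\subsection{}
We now drop the assumption that $\theta$ is small.

\begin{lemma}\label{cN}
$\ln c_N(A)\le4\cdot10^7N\bigl(h(n)+\theta\ln\frac Nn\bigr)$.
\end{lemma}

\begin{proof}
Suppose that $\theta\le10^{-7}$. Put $\delta=10^4\theta$, and let $\cX$ be the set of
colourings with at most $\delta N$ changes. Then $\delta<1\le\delta N$, and
\eqref{binom} gives
\[
|\cX|\le K^{\delta N+1}e^{NH(\delta)}\le K^{2\delta N}e^{10^4Nh(m)}.
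\]
If $\theta>10^{-7}$, let $\cX$ be the set of all $K^N$ colourings. In both cases
Lemma~\ref{count} applies to $\cX$, and
\[
\ln|\cX|\le10^7N\Bigl(h(m)+\theta\ln\frac{4N}n\Bigr)
\le10^7N\Bigl(3h(n)+\theta\ln\frac Nn\Bigr),
\]
because $\theta\le h(m)\le h(n)$. Finally, $3K\ln\gamma(n)\le12Nh(n)$.
\end{proof}

\begin{theorem}\label{t1}
For every non-nilpotent algebra $A$ over a field of characteristic different
from $2$, the function $\gamma_A$ is admissible. Inequality \eqref{adm} holds for it
with $C=10^8$.
\end{theorem}

\begin{proof}
Let $n\le N$ and $N\ge2$. By \eqref{triv} we have $h(2)\le h(1)$, so the minimum of
$h$ on $\{1,\dots,N\}$ is attained at some $m\ge2$. If $n<m$, replacing $n$ by $m$
does not increase the right-hand side of \eqref{adm}. The case $n=N$ is trivial. So
we may assume that $m\le n<N$. We have
\[
\gamma(N)\le(N+1)\,\gamma(n)\max_{n<N'\le N}c_{N'}(A).
\]
Here $\ln\gamma(n)\le Nh(n)$ and $\ln(N+1)\le\frac Nn\ln(n+1)\le Nh(n)$. Applying
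Lemma~\ref{cN} to each $N'$, with $\psi(h(m))=\theta(N)$, we obtain \eqref{adm}.
\end{proof}

\begin{corollary}\label{c1}
Let $A$ be a non-nilpotent algebra.
\begin{itemize}
\item[(1)] If $\liminf\sqrt[n]{\gamma_A(n)}=1$, then $c_n(A)=(n!)^{o(1)}$.
\item[(2)] If $\gamma_A(m)\le(m+1)^d$ for a single $m$, then
$\gamma_A(N)\le(N+1)^{5\cdot10^8d^2N/m}$ for all $N\ge m$.
\end{itemize}
\end{corollary}

\begin{proof}
In (1) we have $\theta(N)\to0$, and \eqref{adm} with $n=1$ gives $h(N)=o(\ln N)$. In
(2) we have $d\ge1$ and $h(m)\le\frac dm\ln(m+1)\le dH(1/m)$. So
$\theta(N)\le4d^2/m$ by Lemma~\ref{psi}(2). Now take $n=m$ in \eqref{adm}.
\end{proof}

\section{Infinite words and algebras with prescribed growth}\label{s4}

\subsection{}
We consider words in the infinite alphabet $\{a_0,a_1,\dots\}$. A subword always
consists of consecutive letters. A \emph{marked word} is a pair $(u,\varepsilon)$,
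where $u$ is a word and $\varepsilon\in\{L,R\}^{|u|}$. We view it as a word in the
letters $(a_i,L)$ and $(a_i,R)$. A \emph{language} is a nonempty set $\cL$ of marked
words closed under taking subwords, including the empty one.

The algebra $A(\cL)$ has the basis $\{a_i,\ z_v\mid i\ge0,\ v\in\cL\}$ and the
multiplication
\[
z_va_i=z_{v(a_i,R)},\qquad a_iz_v=z_{v(a_i,L)},
\]
where $z_{v'}=0$ for $v'\notin\cL$. All other products of basis elements are zero.
This algebra is metabelian, that is, it satisfies $(x_1x_2)(x_3x_4)\equiv0$.

For words $u,u'$ of length $n$ define a function $\varphi_{u,u'}:S_n\to F$. Its value
at $\pi$ is $1$ if $u'_{\pi(1)}\cdots u'_{\pi(n)}=u$, and $0$ otherwise. Let $V(u)$
be the span of these functions over all $u'$. The nonzero ones are exactly the
indicator functions of the cosets of the stabilizer of $u$. So $\dim V(u)$ equals
the number $\nu(u)$ of distinct rearrangements of $u$. Moreover, $V(u)$ depends only
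on the \emph{pattern} of $u$, by which we mean the partition of the positions into
classes of equal letters. Put
\[
V_\varepsilon(\cL)=\sum_{u:\,(u,\varepsilon)\in\cL}V(u),\qquad
d_n(\cL)=\sum_{\varepsilon\in\{L,R\}^n}\dim V_\varepsilon(\cL).
\]
The number $d_n(\cL)$ is monotone in $\cL$, and
$d_n(\cL\cup\cL')\le d_n(\cL)+d_n(\cL')$.

\begin{lemma}\label{codim}
For $n\ge1$ we have
$\frac12(n+1)d_n(\cL)\le c_{n+1}(A(\cL))\le(n+1)d_n(\cL)$.
\end{lemma}

\begin{proof}
Substitute basis elements for the variables and take one coordinate of the result.
This gives a linear functional on $P_{n+1}$, and $c_{n+1}(A(\cL))$ is the dimension
of the span of all such functionals. The functional is zero unless exactly one
variable $x_i$ is replaced by some $z_v$. The other variables, which we denote by
$y_1,\dots,y_n$, are then replaced by the letters of a word $u'$.

Let $[i,\varepsilon,\pi]$ be the monomial obtained from $x_i$ by multiplying
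successively by $y_{\pi(1)},\dots,y_{\pi(n)}$ on the sides
$\varepsilon_1,\dots,\varepsilon_n$. The only coordinates that can be nonzero are
those at the elements $z_{v(u,\varepsilon)}$ with $|u|=n$ and
$v(u,\varepsilon)\in\cL$. Such a coordinate equals $\varphi_{u,u'}(\pi)$ on
$[i,\varepsilon,\pi]$, and it vanishes on all other monomials. Since
$(u,\varepsilon)\in\cL$, the same functional arises with $v$ empty. Thus the
functionals with given $i$ and $\varepsilon$ span a space of dimension
$\dim V_\varepsilon(\cL)$. This proves the upper bound.

If $\varepsilon_1$ is fixed, the monomial $[i,\varepsilon,\pi]$ determines $i$,
$\varepsilon$ and $\pi$. So the spaces with the same $\varepsilon_1$ are supported on
disjoint sets of monomials, and their sum is direct. One of the two values of
$\varepsilon_1$ gives the lower bound.
\end{proof}

\subsection{}
For integers $T\ge2$ and $M\ge1$ let $w(T,M)=w_1w_2\dots$ be the infinite word with
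\[
w_j=a_0\quad\text{if } T\nmid j,\qquad w_{iT}=a_{\lceil i/M\rceil}.
\]
We call the letters other than $a_0$ \emph{special}. They occur with frequency $1/T$,
and each is replaced by a new one after $M$ occurrences.

\begin{lemma}\label{pat}
The subwords of length $n$ of all the words $w(T,M)$ together have at most $(n+1)^4$
patterns.
\end{lemma}

\begin{proof}
The pattern is determined by two subsets of $\{1,\dots,n\}$. The first consists of
the positions of special letters. The second consists of those positions at which a
special letter has its first occurrence in $w(T,M)$. Each subset is the intersection
of $\{1,\dots,n\}$ with an infinite arithmetic progression, so there are at most
$(n+1)^2$ choices for each.
\end{proof}

From now until Theorem~\ref{t2} we fix an admissible function $g$ with
$g(n)\ge(n+1)^{15}$ for all $n$. The symbols $h$, $\theta(N)$ and $C$ refer to $g$.

\begin{lemma}\label{word}
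There is an integer $\Lambda$ such that for every $N$ some word $w=w(T,M)$ has the
following properties:
\begin{itemize}
\item[(1)] $\nu(u)\le g(n)^{1/4}$ for every subword $u$ of $w$ of length $n\le N$;
\item[(2)] $\nu(u)\ge g(N)$ for some prefix $u$ of $w$ of length at most $\Lambda N$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\theta=\theta(N)=\psi(h(m))$, where $m\le N$. By Lemma~\ref{psi} we have
$\theta m\ge\frac1{16}$, and $\theta\le H(\theta)\le h(n)$ for all $n\le N$. Put
\[
T=\lceil60/\theta\rceil,\qquad M_0=\max_{n\le N}\,ne^{-h(n)/\theta},\qquad
M=\lceil M_0\rceil.
\]

We prove (1). Let $u$ have $s$ occurrences of special letters. If $n\le T$, then
$s\le1$ and $\nu(u)\le n\le g(n)^{1/4}$. If $n>T$, then
$1\le s\le2n/T\le\theta n/30$. The number of distinct special letters in $u$ is at
most $n/M+2\le3e^{h(n)/\theta}$. Therefore
\[
\nu(u)\le\binom ns\bigl(3e^{h(n)/\theta}\bigr)^s
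\le\Bigl(\frac{3en}s\Bigr)^se^{sh(n)/\theta}.
\]
The right-hand side increases with $s$ for $s\le n$. Putting $s=\theta n/30$, we get
\[
\ln\nu(u)\le\frac n{30}\bigl(H(\theta)+\theta\ln90+h(n)\bigr)\le\frac{nh(n)}4.
\]

For (2) we need two facts about $M_0$. First, $M_0\ge1/g(1)$. Indeed, if $\theta=1$,
take $n=1$ in the definition of $M_0$. If $\theta<1$, then $h(m)=H(\theta)$, and
$n=m$ gives $M_0\ge m\theta/e\ge1/(16e)\ge1/g(1)$. Hence $M\le2g(1)M_0$. Second, if
the maximum defining $M_0$ is attained at $n$, then admissibility gives
\begin{equation}\label{key}
\theta\ln\frac N{M_0}=h(n)+\theta\ln\frac Nn\ge\frac{h(N)}C>0.
\end{equation}

Fix an integer $\beta\ge\max\{C,g(1)\}$. Let $s=\lceil\beta\theta N\rceil$, and let
$u$ be the prefix of $w$ of length $sT$. Each special letter occurs in $u$ at most $M$
times, so
\[
\nu(u)\ge\binom{sT}s\frac{s!}{M^s}\ge\Bigl(\frac{sT}{eM}\Bigr)^s.
\]
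We have $sT\ge60\beta N$ and $eM\le6\beta M_0$. By \eqref{key},
\[
\ln\nu(u)\ge\beta\theta N\ln\frac N{M_0}\ge Nh(N)=\ln g(N).
\]
Finally, $sT\le(\beta\theta N+1)\cdot61/\theta\le61(\beta+16)N$, so we can take
$\Lambda=61(\beta+16)$.
\end{proof}

\subsection{}
We now use the marks $L$ and $R$ to adjust the codimensions at each scale. For a
finite language put $W(\cL)=\sum_{n\ge1}(n+1)d_n(\cL)$.

\begin{lemma}\label{lang}
For every sufficiently large $N$ there is a finite language $\cL_N$ such that
\[
g(N)\le W(\cL_N)\le2g(N).
\]
For each $(u,\varepsilon)\in\cL_N$, the word $u$ has length less than $\Lambda N$ and
is a subword of the word $w$ of Lemma~\ref{word}, and $\varepsilon$ contains at most
five letters $L$.
\end{lemma}

\begin{proof}
Assume that $N\ge\Lambda^3$ and $\binom N5\ge N^4$. The number $\nu$ does not
increase on passing to a subword. Appending a letter to a word of length $\ell$
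multiplies $\nu$ by at most $\ell+1$.

Let $u$ be the longest prefix of $w$ with $\nu(u)\le g(N)/N^4$, and let $\ell=|u|$.
Since $g(N)^{1/4}\le g(N)/N^4$, Lemma~\ref{word} shows that $N\le\ell<\Lambda N$. By
maximality, $(\ell+1)\nu(u)>g(N)/N^4$.

For each $\varepsilon\in\{L,R\}^\ell$ with exactly five letters $L$, let
$\cL^\varepsilon$ be the language of all subwords of $(u,\varepsilon)$. It has at
most $\ell^2$ nonempty words, so
\[
W(\cL^\varepsilon)\le\ell^2(\ell+1)\nu(u)\le(\Lambda N)^3g(N)/N^4\le g(N).
\]
On the other hand,
\[
W\Bigl(\bigcup_\varepsilon\cL^\varepsilon\Bigr)\ge(\ell+1)\binom\ell5\nu(u)\ge g(N).
\]
Take the union of the languages $\cL^\varepsilon$ one at a time, and stop as soon as
$W$ reaches $g(N)$. Each step adds at most $g(N)$, so the result is the required
language.
\end{proof}

\begin{theorem}\label{t2}
Let $g$ be an admissible function with $g(n)\ge(n+1)^{15}$ for all $n$. Then there
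are a metabelian algebra $A$ and an integer $\Lambda$ such that
\[
\gamma_A(n)\le6g(n)\qquad\text{and}\qquad g(n)\le4\gamma_A(\Lambda n)
\]
for all sufficiently large $n$.
\end{theorem}

\begin{proof}
Choose $N_1$ so that Lemma~\ref{lang} applies to all $N\ge N_1$. Let $N_{i+1}$ be the
least $N$ with $g(N)\ge2g(N_i)$. Put $\cL=\bigcup_i\cL_{N_i}$ and $A=A(\cL)$.

Let $N_i\le n<N_{i+1}$. The words of $\cL_{N_i}$ are shorter than $\Lambda n$, so
Lemma~\ref{codim} gives
\[
\gamma_A(\Lambda n)\ge\tfrac12W(\cL_{N_i})\ge\tfrac12g(N_i)>\tfrac14g(n).
\]

For the upper bound put $\cL'=\bigcup_{t>i}\cL_{N_t}$. By Lemma~\ref{codim},
\[
\gamma_A(n)\le2+\sum_{t\le i}W(\cL_{N_t})+\sum_{j=1}^{n-1}(j+1)d_j(\cL').
\]
The first sum is at most $2\sum_{t\le i}g(N_t)\le4g(n)$. Consider the words
$(u,\varepsilon)\in\cL'$ of a given length $j<n$. There are at most $(j+1)^5$
possibilities for $\varepsilon$. By Lemma~\ref{pat} there are at most $(j+1)^4$
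possibilities for the space $V(u)$. Since $j<N_t$ for all $t>i$,
Lemma~\ref{word}(1) gives $\dim V(u)\le g(n)^{1/4}$. So the second sum is at most
$n^{11}g(n)^{1/4}\le g(n)$. Altogether, $\gamma_A(n)\le6g(n)$.
\end{proof}

Theorems~\ref{t1} and~\ref{t2} together give the main result of the paper.

\begin{theorem}\label{t3}
Let $F$ be a field of characteristic different from $2$. Let $g>1$ be a nondecreasing
function such that $g(n)\ge cn^{15}$ for some $c>0$ and all $n$. The following
conditions are equivalent:
\begin{itemize}
\item[(1)] $g\approx\gamma_A$ for some $F$-algebra $A$;
\item[(2)] $g\approx\gamma_A$ for some metabelian $F$-algebra $A$;
\item[(3)] $g$ is admissible.
\end{itemize}
\end{theorem}

\begin{proof}
An algebra as in (1) is not nilpotent, so (1) implies (3) by Theorem~\ref{t1} and
Lemma~\ref{inv}. Suppose that (3) holds. A large constant multiple of $g$ is at least
$(n+1)^{15}$, and it is admissible by Lemma~\ref{inv}. Theorem~\ref{t2} then
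gives (2). Clearly (2) implies (1).
\end{proof}

On the logarithmic scale the bound $n^{15}$ is not needed.

\begin{corollary}\label{c2}
Let $f$ be a positive nondecreasing function. A non-nilpotent algebra $A$ with
$\ln\gamma_A\asymp f$ exists if and only if $e^f$ is admissible and
$f(n)\ge c\ln(n+1)$ for some $c>0$ and all $n$.
\end{corollary}

\begin{proof}
Necessity follows from \eqref{triv}, Theorem~\ref{t1} and Lemma~\ref{inv}. For
sufficiency apply Theorem~\ref{t2} to $g=e^{15f/c}$ and use Lemma~\ref{inv}.
\end{proof}

We finish with two families for which admissibility is easy to check.

\begin{corollary}\label{c3}
Each of the following functions is equivalent to $\gamma_A$ for a metabelian
algebra $A$:
\begin{itemize}
\item[(1)] any nondecreasing function $g>1$ with $g(n+n')\le g(n)g(n')$ and
$g(n)\ge cn^{15}$, where $c>0$;
\item[(2)] any function $g(n)=\phi(n)^n$, where $\phi\ge2$ is nondecreasing and
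$\phi(n)/n$ is nonincreasing.
\end{itemize}
\end{corollary}

\begin{proof}
In (1) we have $g(N)\le g(n)^{\lceil N/n\rceil}$, so $h(N)\le2h(n)$ for $n\le N$. In
(2) we have $h(N)\le h(n)+\ln\frac Nn$ and $\theta(N)\ge\psi(\ln2)$. In both cases
Theorem~\ref{t3} applies.
\end{proof}

The first family contains the growth function of every finitely generated group,
semigroup or associative algebra that grows at least as $n^{15}$. In the second
family $\phi$ may tend to infinity as slowly as we please. So overexponential
codimension growth can be arbitrarily close to exponential.

\end{document}
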